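\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\fp}{\mathfrak p}
\newcommand{\hQ}{\hat Q}
\newcommand{\he}{\hat e}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ip}[2]{\langle#1|#2\rangle}

\title{Large quantum spins at positive temperature:\\
a short proof of the Biskup--Chayes--Starr theorem}
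\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For spins of magnitude $S$ and $\beta=O(\sqrt S)$, Biskup, Chayes and Starr
bounded the coherent-state matrix elements of $\e^{-\beta H}$ by the classical
Boltzmann weight, up to a factor $\e^{O(\beta/\sqrt S)}$ per site. They deduced
that phase transitions proved by chessboard estimates survive quantization. We
give short proofs of both results, with explicit constants. The only analytic
input is one estimate on $H$ itself. The diagonal bound, which suffices for the
phase transition, then follows from Jensen's inequality at a single extremal
configuration. The full bound, with its off-diagonal decay, follows by induction
on the factors of $(1-\beta H/N)^N$. We also restore a factor that is missing
from the published criterion for the transition.
\end{abstract}

{\footnotesize\tableofcontents}

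\section{Introduction}\label{sec1}

A quantum spin of large magnitude $S$ is expected to behave much like a classical
unit vector. For free energies this has been known since the work of
Berezin~\cite{Berezin}, Lieb~\cite{Lieb} and Simon~\cite{Simon}, who placed the
quantum partition function between two classical ones. Such inequalities do not
by themselves locate a phase transition. A Peierls argument needs upper bounds on
the weight of atypical configurations, and these contribute next to nothing to
the partition function.

The missing estimate was found by Biskup, Chayes and Starr~\cite{BCS}; see
\cite{Nachtergaele} for a review of the context. Their Theorem~3.1 bounds each
matrix element $\bra\Omega\e^{-\beta H}\ket{\Omega'}$ between coherent states.
Their Theorem~3.7 combines this bound with chessboard estimates~\cite{FL,FILS} to
carry phase transitions over from the classical model to the quantum one. The
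proof of the bound, which is the only one we know of, is a bootstrap. One assumes
the bound for all pairs $(\Omega,\Omega')$, uses it to estimate the
$\beta$-derivative of the matrix elements of a family of recentered semigroups,
and closes the loop by continuity. A substitute for the triangle inequality is
needed to carry the off-diagonal decay along, and the diagonal bound is obtained
only at the end, as a special case.

The aim of this note is to prove both theorems without the bootstrap. We start
from a fact that involves no semigroup: \textsl{If the coherent-state amplitudes
of a vector grow at most exponentially, on the scale $1/\sqrt S$, away from a
configuration $\Omega$, then at $\Omega$ the Hamiltonian acts on this vector as
multiplication by the classical energy, up to an error of order $1/\sqrt S$ per
site.} Its proof is one Gaussian integral. The rest goes as follows:
\begin{enumerate}
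\item[(1)] \emph{Diagonal elements.} Choose the configuration where the ratio of
the quantum weight to the classical weight is largest. There the growth condition
holds automatically, by the Cauchy--Schwarz inequality, and Jensen's inequality
bounds the ratio. No evolution in $\beta$ and no off-diagonal decay are involved.
\item[(2)] \emph{All matrix elements.} The same fact shows that applying $1-sH$
to a vector multiplies a slowly varying majorant of its amplitudes by the
classical weight at inverse temperature $s$, up to a small error. We iterate.
\item[(3)] \emph{Phase transition.} The diagonal elements are the density of a
probability measure on classical configurations. For this measure a contour count
in a planar square suffices, in every dimension $d\ge2$.
\end{enumerate}

Several ingredients are borrowed. Expanding each interaction term in coherent
states and integrating against the Gaussian overlap is the computation inside
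\cite[Proposition~4.1]{BCS}; what we change is the way it is used. Exponential
weights go back to Combes and Thomas~\cite{CT}, and were applied to eigenfunctions
of Toeplitz operators by Kordyukov~\cite{Kordyukov} and
Deleporte~\cite{Deleporte}. Step~(2) is a weighted form of the logarithmic-norm
bound for matrix exponentials~\cite{Soderlind}. Step~(3) is the chessboard--Peierls
scheme of Fr\"ohlich and Lieb~\cite{FL}, as adapted in~\cite{BCS}, with the
standard planar count. We have not seen the argument of step~(1) elsewhere. No
lemma of~\cite{BCS} is assumed below.

Sect.~\ref{sec2} collects what we need about coherent states and chessboard
estimates. The theorems are stated in Sect.~\ref{sec3} and proved in
Sect.~\ref{sec4}. The Appendix (Sect.~\ref{sec5}) shows that two amendments we
make to the statement of \cite[Theorem~3.7]{BCS} cannot be avoided.

\section{Preliminaries}\label{sec2}

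This section fixes notation and quotes standard facts. The chessboard estimate
is used only for the theorem on phase transitions.

\subsection{Coherent states}\label{sec2.1}

Let $S\in\{\frac12,1,\frac32,\dots\}$ and let $\ket M$, $M=-S,\dots,S$, be the
usual eigenbasis of $S^z$ in $\mathbb C^{2S+1}$. The coherent state of a point
$\Omega\in\mathbb S^2$ with spherical coordinates $(\alpha,\phi)$ is the unit
vector
\[
\ket\Omega=\sum_{M=-S}^S\binom{2S}{S+M}^{1/2}
(\cos\tfrac\alpha2)^{S+M}(\sin\tfrac\alpha2)^{S-M}\,
\e^{\mathrm i(S-M)\phi}\,\ket M .
\]
Let $\nu$ be the uniform measure on $\mathbb S^2$ of total mass $2S+1$, and let
$|\cdot|$ be the Euclidean norm in $\mathbb R^3$. Then (see~\cite{Lieb})
\begin{equation}\label{basic}
\int\nu(\dd\omega)\,\ket\omega\bra\omega=1,
\qquad
|\ip\Omega\omega|=\bigl(1-\tfrac14|\Omega-\omega|^2\bigr)^S
\le\e^{-S|\Omega-\omega|^2/4}.
\end{equation}

For a finite set $\Lambda$ and a configuration $\Omega\in(\mathbb S^2)^\Lambda$,
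put $\ket\Omega=\bigotimes_{r\in\Lambda}\ket{\Omega_r}$. We write $\nu_\Gamma$
for the product measure on the spins in $\Gamma\subset\Lambda$. The \emph{lower
symbol} of an operator $A$ is $\langle A\rangle_\Omega=\bra\Omega A\ket\Omega$;
by \eqref{basic} its $\nu_\Lambda$-integral is $\Tr A$. If $h$ acts only on the
spins in $\Gamma$, an \emph{upper symbol} of $h$ is a function
$\omega\mapsto[h]_\omega$ of these spins such that
$h=\int\nu_\Gamma(\dd\omega)\,[h]_\omega\,
\ket{\omega_\Gamma}\bra{\omega_\Gamma}\otimes1$.
Thus, for every vector $\psi$,
\begin{equation}\label{upper}
\bra\Omega h\ket\psi=\int\nu_\Gamma(\dd\omega)\,[h]_\omega\,
\ip\Omega\omega\ip\omega\psi,
\end{equation}
where $\omega$ agrees with $\Omega$ outside $\Gamma$. By \eqref{basic}, a constant
is its own upper symbol.

To an event (Borel set) $\cA\subset(\mathbb S^2)^\Lambda$ we attach the positive
operator $\hQ_\cA=\int_\cA\nu_\Lambda(\dd\omega)\ket\omega\bra\omega$. By
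\eqref{basic} it acts only on the spins on which $\cA$ depends, and
\begin{equation}\label{product}
\hQ_\cA\hQ_{\cA'}=\hQ_{\cA\cap\cA'}
\quad\text{if $\cA$ and $\cA'$ depend on disjoint sets of spins.}
\end{equation}
The complex conjugate of $\hQ_\cA$ in the above basis is $\hQ_{\sigma(\cA)}$,
where $\sigma$ replaces $\phi$ by $-\phi$ at every site.

\subsection{Chessboard estimates}\label{sec2.2}

Let $\T_L=\mathbb Z^d/L\mathbb Z^d$, with $L$ an even multiple of an integer $B$.
Each reflection $\theta$ in a coordinate plane lying midway between sites
exchanges two halves of $\T_L$. A state $\langle-\rangle$ is \emph{reflection
positive} if, for every such $\theta$ and all operators $A,A'$ on one half,
\[
\bigl\langle A\,\overline{\theta(A')}\bigr\rangle
=\overline{\bigl\langle A'\,\overline{\theta(A)}\bigr\rangle}
\qquad\text{and}\qquad
\bigl\langle A\,\overline{\theta(A)}\bigr\rangle\ge0 .
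\]
The bar denotes complex conjugation.

Let $\Lambda_B=\{0,\dots,B-1\}^d$, let $\tau_x$ be the shift by $x$, and let
$\he_k$ be the $k$-th unit vector. For $t\in\T_{L/B}$, the map $\theta_t$ flips
$\Lambda_B$ in every direction $k$ with $t_k$ odd and then shifts it by $Bt$. It
acts on operators on $\Lambda_B$ and on \emph{block events}, i.e., events that
depend only on the spins in $\Lambda_B$. Put $\hat\vartheta_t(A)=\theta_t(A)$ if
$t_1+\dots+t_d$ is even and $\hat\vartheta_t(A)=\overline{\theta_t(A)}$ otherwise.
We use the following case of \cite[Theorem~2.2]{FL}; see also~\cite{FILS}.

\begin{theorem}[Chessboard estimate]\label{chess}
If $\langle-\rangle$ is reflection positive, $A\ge0$ acts on $\Lambda_B$ and
$T\subset\T_{L/B}$, then
\[
\Bigl\langle\,\prod_{t\in T}\hat\vartheta_t(A)\Bigr\rangle
\le\Bigl\langle\,\prod_{t\in\T_{L/B}}\hat\vartheta_t(A)
\Bigr\rangle^{|T|(B/L)^d}.
\]
\end{theorem}

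\section{Main results}\label{sec3}

We state the bound on matrix elements first, and then its consequence for
reflection-positive models.

\subsection{Matrix elements of the Gibbs weight}\label{sec3.1}

Let $H=\sum_{\Gamma\subset\Lambda}h_\Gamma$, where $h_\Gamma$ acts on the spins in
$\Gamma$. Fix upper symbols $[h_\Gamma]_\Omega$ whose sum
$[H]_\Omega=\sum_\Gamma[h_\Gamma]_\Omega$ is real; in particular, $H$ is
self-adjoint. For two configurations put
\[
\|\Omega-\Omega'\|_1=\sum_{r\in\Lambda}|\Omega_r-\Omega'_r|,
\qquad
\dd_S(\Omega,\Omega')=\sum_{r\in\Lambda}
\min\bigl\{\sqrt S\,|\Omega_r-\Omega_r'|,\ S|\Omega_r-\Omega_r'|^2\bigr\}.
\]
The hypotheses are those of~\cite{BCS}: for some positive $R$, $c_0$ and $c_1$,
\begin{gather}
h_\Gamma=0\quad\text{whenever }|\Gamma|>R,\label{H1}\\
\sum_{\Gamma\ni r}\|h_\Gamma\|\le c_0\quad\text{for all }r\in\Lambda,\label{H2}\\
\bigl|[h_\Gamma]_\Omega-[h_\Gamma]_{\Omega'}\bigr|
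\le c_1\|h_\Gamma\|\,\|\Omega-\Omega'\|_1
\quad\text{for all }\Gamma,\Omega,\Omega'.\label{H3}
\end{gather}
Given any $c_2>0$, we define
\begin{equation}\label{c3}
\lambda=c_0c_1c_2+\tfrac12,
\qquad
c_3=c_0c_1\bigl(8\,\e^{2(\lambda+1)^2}\bigr)^R .
\end{equation}

\begin{theorem}[{\cite[Theorem~3.1]{BCS}}]\label{main}
Assume \eqref{H1}--\eqref{H3}. For all $S$, all finite $\Lambda$, all
$0\le\beta\le c_2\sqrt S$ and all $\Omega,\Omega'\in(\mathbb S^2)^\Lambda$,
\begin{equation}\label{element}
\bigl|\bra\Omega\e^{-\beta H}\ket{\Omega'}\bigr|
\le\exp\Bigl\{-\beta[H]_\Omega-\tfrac14\dd_S(\Omega,\Omega')
+c_3\beta|\Lambda|/\sqrt S\Bigr\}.
\end{equation}
\end{theorem}

The coefficient $\frac14$ is the constant called $\eta$ in~\cite{BCS}. On the
diagonal one has a pointwise version of the Berezin--Lieb inequalities.

\begin{corollary}[{\cite[Corollary~3.2]{BCS}}]\label{diag}
Under the same assumptions,
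\begin{equation}\label{pointwise}
\e^{-\beta\langle H\rangle_\Omega}
\le\bra\Omega\e^{-\beta H}\ket\Omega
\le\e^{-\beta[H]_\Omega+c_3\beta|\Lambda|/\sqrt S}.
\end{equation}
\end{corollary}

We will prove the corollary directly, without Theorem~\ref{main}. It is all that
the next theorem requires.

\subsection{Failure of clustering}\label{sec3.2}

Now let $\Lambda=\T_L$ with $d\ge2$, and let
$\langle A\rangle_{L,\beta}=\Tr(\e^{-\beta H}A)/\Tr\e^{-\beta H}$. The classical
model is given by a measurable real function $H^\infty$ such that, for some $\xi$,
\begin{equation}\label{xi}
\sup_\Omega\bigl|[H]_\Omega-H^\infty(\Omega)\bigr|
+\sup_\Omega\bigl|\langle H\rangle_\Omega-H^\infty(\Omega)\bigr|\le\xi L^d .
\end{equation}
Let $\PP_{L,\beta}$ be the probability measure proportional to
$\e^{-\beta H^\infty}\nu_\Lambda$. For a block event $\cA$, put
\[
\fp_{L,\beta}(\cA)
=\PP_{L,\beta}\Bigl(\,\bigcap_{t\in\T_{L/B}}\theta_t(\cA)\Bigr)^{(B/L)^d}.
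\]

\begin{definition}\label{incomp}
Let $\cG_1,\dots,\cG_n$ be block events (the good events), and let
$\cB=(\cG_1\cup\dots\cup\cG_n)^{\mathrm c}$ (the bad event). The good events are
\emph{incompatible} if they are pairwise disjoint and there is an integer
$1\le\ell<B$ such that, for all $i\ne j$, $t\in\T_{L/B}$ and $k=1,\dots,d$,
\[
\theta_t(\cG_i)\cap\theta_{t+\he_k}(\cG_j)\subset\tau_{Bt+\ell\he_k}(\cB).
\]
\end{definition}

\begin{theorem}[{cf.\ \cite[Theorem~3.7]{BCS}}]\label{qpt}
Assume \eqref{H1}--\eqref{H3} and \eqref{xi}, and let $0\le\beta\le c_2\sqrt S$.
Suppose that $\langle-\rangle_{L,\beta}$ is reflection positive and translation
invariant. Let $\cG_1,\dots,\cG_n$ be incompatible, with $\cB$ invariant under
$\sigma$ and under the flips of $\Lambda_B$. If $0<\epsilon\le1$ and
\begin{equation}\label{cond}
q:=\fp_{L,\beta}(\cB)\,\e^{B^d\beta(\xi+c_3/\sqrt S)}
<\delta:=\Bigl(\frac\epsilon{24d}\Bigr)^6,
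\end{equation}
then, for all $i$ and all distinct $t_1,t_2\in\T_{L/B}$,
\begin{equation}\label{concl}
\langle\hQ_\cB\rangle_{L,\beta}<\epsilon
\qquad\text{and}\qquad
\bigl\langle\hQ_{\theta_{t_1}(\cG_i)}
\bigl[1-\hQ_{\theta_{t_2}(\cG_i)}\bigr]\bigr\rangle_{L,\beta}<\epsilon .
\end{equation}
\end{theorem}

\begin{remarks}\label{rem}
We compare this with the published statement.
\begin{enumerate}
\item[(1)] In~\cite{BCS} the exponent in \eqref{cond} lacks the factor $B^d$. The
factor is dropped in Lemma~4.3 of that paper, when an error exponential in $L^d$
is raised to the power $(B/L)^d$, and the theorem is false without it
(Sect.~\ref{sec5.1}). If $\beta\xi\le K$, as happens when $\xi=O(1/S)$, then the
published form follows from ours with $\delta$ replaced by
$\delta\e^{-B^d(K+c_2c_3)}$.
\item[(2)] Translation invariance is not listed in \cite[Theorem~3.7]{BCS}, but it
is used in the proof of Lemma~4.4 there. It too is needed (Sect.~\ref{sec5.2}).
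\item[(3)] The bounds \eqref{concl} are the input from which
\cite[Sect.~3.3]{BCS} constructs coexisting infinite-volume KMS states. We do not
repeat that construction.
\end{enumerate}
\end{remarks}

\section{Proofs}\label{sec4}

Theorem~\ref{main} and Corollary~\ref{diag} are proved in Sect.~\ref{sec4.1}, and
Theorem~\ref{qpt} in Sect.~\ref{sec4.2}.

\subsection{Estimates on matrix elements}\label{sec4.1}

Abbreviate $f(\Omega)=[H]_\Omega$ and $\kappa=c_3|\Lambda|/\sqrt S$. Changing the
spin at $r$ affects only the terms of $f$ with $\Gamma\ni r$. So, by \eqref{H2}
and \eqref{H3},
\begin{equation}\label{lip}
|f(\omega)-f(\Omega)|\le c_0c_1\|\omega-\Omega\|_1 .
\end{equation}
Here is the estimate described in the introduction.

\begin{proposition}\label{key}
Suppose that a vector $\psi$, a configuration $\Omega$ and a number $m$ satisfy
\begin{equation}\label{growth}
|\ip\omega\psi|\le m\,\e^{\lambda\sqrt S\,\|\omega-\Omega\|_1}
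\quad\text{for all }\omega.
\end{equation}
Then $\bigl|\bra\Omega H\ket\psi-f(\Omega)\ip\Omega\psi\bigr|\le\kappa m$.
\end{proposition}

\begin{proof}
Apply \eqref{upper} to $h_\Gamma-[h_\Gamma]_\Omega$, and put
$x_r=\sqrt S\,|\omega_r-\Omega_r|$. The three factors in the integrand are bounded
by \eqref{H3}, \eqref{basic} and \eqref{growth}. Since
$\sum_rx_r\le\prod_r\e^{x_r}$, we get
\[
\bigl|\bra\Omega\bigl(h_\Gamma-[h_\Gamma]_\Omega\bigr)\ket\psi\bigr|
\le\frac{c_1m\|h_\Gamma\|}{\sqrt S}
\prod_{r\in\Gamma}\int\nu(\dd\omega_r)\,\e^{(\lambda+1)x_r-x_r^2/4}.
\]
For $x\le2\sqrt S$ the cap $\{x_r\le x\}$ has area $\pi x^2/S$, so under $\nu$ the
variable $x_r$ has density $\frac{2S+1}{2S}x\le2x$. As
$(\lambda+1)x\le2(\lambda+1)^2+x^2/8$, each integral is at most
\[
\e^{2(\lambda+1)^2}\int_0^\infty2x\,\e^{-x^2/8}\,\dd x=8\,\e^{2(\lambda+1)^2}.
\]
Now sum over $\Gamma$. Only sets with $1\le|\Gamma|\le R$ contribute, and their
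norms $\|h_\Gamma\|$ add up to at most $c_0|\Lambda|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\Omega'$, and take $N$ so large that $s=\beta/N$ satisfies $s\max f\le1$.
For $k=0,\dots,N$ put
\[
\psi_k=(1-sH)^k\ket{\Omega'},
\qquad
G_k(\Omega)=\exp\bigl\{-ks(f(\Omega)-\kappa)-\tfrac14\dd_S(\Omega,\Omega')\bigr\}.
\]
The function $\min\{x,x^2\}$ is $2$-Lipschitz on $[0,\infty)$. Together with
\eqref{lip}, this shows that $\log G_k$ is Lipschitz for $\|\cdot\|_1$ with
constant $c_0c_1\beta+\frac12\sqrt S\le\lambda\sqrt S$.

We claim that $|\ip\Omega{\psi_k}|\le G_k(\Omega)$ for all $\Omega$. For $k=0$
this follows from \eqref{basic}. If it holds for some $k<N$, then $\psi_k$
satisfies \eqref{growth} at every $\Omega$, with $m=G_k(\Omega)$. By
Proposition~\ref{key} and $1+y\le\e^y$,
\[
|\ip\Omega{\psi_{k+1}}|\le\bigl(1-sf(\Omega)+s\kappa\bigr)G_k(\Omega)
\le G_{k+1}(\Omega).
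\]
This proves the claim. Finally, $G_N$ is the right-hand side of \eqref{element},
and $\psi_N\to\e^{-\beta H}\ket{\Omega'}$ as $N\to\infty$.
\end{proof}

The diagonal bound is a special case, but it needs neither the induction nor the
function $\dd_S$.

\begin{proof}[Proof of Corollary~\ref{diag}]
The lower bound is Jensen's inequality for the spectral measure of $H$ in the
state $\ket\Omega$. For the upper bound, let
$F(\omega)=\bra\omega\e^{-\beta H}\ket\omega$ and choose $\Omega$ to maximize the
positive continuous function $F\e^{\beta f}$. By the Cauchy--Schwarz inequality
and maximality, the vector $\psi=\e^{-\beta H}\ket\Omega$ obeys
\[
|\ip\omega\psi|\le\sqrt{F(\omega)F(\Omega)}
\le F(\Omega)\,\e^{\beta(f(\Omega)-f(\omega))/2}.
\]
By \eqref{lip}, this implies \eqref{growth} with $m=F(\Omega)=\ip\Omega\psi$.
Hence, by Proposition~\ref{key}, the unit vector
$v=F(\Omega)^{-1/2}\e^{-\beta H/2}\ket\Omega$ has energy
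$\bra vH\ket v=\bra\Omega H\ket\psi/F(\Omega)\ge f(\Omega)-\kappa$.
Jensen's inequality in the state $v$ gives
\[
\frac1{F(\Omega)}=\bra v\e^{\beta H}\ket v\ge\e^{\beta(f(\Omega)-\kappa)} .
\]
So $F\e^{\beta f}\le\e^{\beta\kappa}$ at its maximum, and therefore everywhere.
\end{proof}

\subsection{A planar Peierls argument}\label{sec4.2}

We work under the hypotheses of Theorem~\ref{qpt}. Let
$\mu(\cA)=\langle\hQ_\cA\rangle_{L,\beta}$. This is a probability measure on
classical configurations, with $\nu_\Lambda$-density proportional to
$\bra\Omega\e^{-\beta H}\ket\Omega$. Write $\cB_x=\tau_x(\cB)$. The quantum model
enters only through the following bound.

\begin{lemma}\label{rare}
For all $x\in\T_L$ and $T\subset\T_{L/B}$, we have
$\mu\bigl(\bigcap_{t\in T}\cB_{x+Bt}\bigr)\le q^{|T|}$.
\end{lemma}

\begin{proof}
Use the upper bound of \eqref{pointwise} for the density of $\mu$ and the lower
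bound for its normalization. With \eqref{xi}, this gives
$\mu(\cA)\le\e^{\beta(\xi+c_3/\sqrt S)L^d}\,\PP_{L,\beta}(\cA)$ for every event
$\cA$. By translation invariance we may take $x=0$. The symmetries of $\cB$ give
$\theta_t(\cB)=\cB_{Bt}$ and $\hat\vartheta_t(\hQ_\cB)=\hQ_{\cB_{Bt}}$. Hence, by
\eqref{product} and Theorem~\ref{chess},
\[
\mu\Bigl(\,\bigcap_{t\in T}\cB_{Bt}\Bigr)
\le\mu\Bigl(\,\bigcap_{t\in\T_{L/B}}\theta_t(\cB)\Bigr)^{|T|(B/L)^d}
\le q^{|T|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{qpt}]
The lemma gives $\mu(\cB)\le q<\epsilon$, which is the first bound in
\eqref{concl}. For the second, give $t\in\T_{L/B}$ the color $\chi(t)=i$ if
$\theta_t(\cG_i)$ occurs, and $\chi(t)=0$ if $\cB_{Bt}$ occurs. By
\eqref{product}, the expectation in question is at most
$\mu(\chi(t_1)\ne\chi(t_2))$. We can pass from $t_1$ to $t_2$ by changing one
coordinate at a time, and $24d\,q^{1/6}<\epsilon$. So it suffices to show that
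\begin{equation}\label{line}
\mu\bigl(\chi(t)\ne\chi(t+w\he_k)\bigr)\le24\,q^{1/6},
\qquad 1\le w<L/B.
\end{equation}

Pick a direction $k'\ne k$. The sites $t+a\he_k+b\he_{k'}$ with $0\le a,b\le w$
are distinct. We view them as a planar square grid, whose lower corners are the
two sites in \eqref{line}. Call an edge of this grid \emph{broken} if its
endpoints have different colors.

If the edge from $u$ to $u+\he_j$ is broken, then by Definition~\ref{incomp} the
event $\cB_{Bu+y\he_j}$ occurs for some $y\in\{0,\ell,B\}$. Given $N$ distinct
edges, there are $3^N$ ways to assign a value of $y$ to each. For each assignment,
one of the six pairs $(j,y)$ is shared by at least $N/6$ edges, and these have
distinct initial points $u$. By Lemma~\ref{rare}, the $N$ edges are therefore all
broken with probability at most $p^N$, where $p=3q^{1/6}<\frac16$.

If the lower corners have different colors, the broken edges separate them. A
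minimal separating set of edges forms a cycle in the planar dual
\cite[Sect.~4.6]{Diestel}, and it must cut both boundary arcs between the corners.
So there is a self-avoiding dual path, crossing only broken edges, that enters the
square through the bottom side and leaves through another side. If it crosses $N$
edges in all, it must enter through one of the first $N$ or the last $N$ edges of
the bottom side. There are thus at most $2N3^{N-1}$ such paths, and the
probability in \eqref{line} is at most
\[
\sum_{N\ge1}2N3^{N-1}p^N=\frac{2p}{(1-3p)^2}\le8p=24\,q^{1/6}.\qedhere
\]
\end{proof}

\section{Appendix}\label{sec5}

The two examples below justify Remarks~\ref{rem}(1) and~(2). They play no part in
the proofs. In both, $B=2$ and $d\ge2$.

\subsection{The volume factor}\label{sec5.1}

Let $H=0$, so that the Gibbs state is the normalized trace. Let $H^\infty(\Omega)$
be $\xi/2$ times the number of sites with $\Omega_r^z<0$; then \eqref{xi} holds.
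Take $n=1$, and let $\cB$ be the event that $\Omega_r^z<0$ throughout $\Lambda_B$.
Then
\[
\fp_{L,\beta}(\cB)=(1+\e^{\beta\xi/2})^{-2^d}\le\e^{-2\beta\xi}.
\]
For fixed $\beta>0$ and $S$, the quantity
$\fp_{L,\beta}(\cB)\,\e^{\beta(\xi+c_3/\sqrt S)}$ thus tends to zero as
$\xi\to\infty$. But $\langle\hQ_\cB\rangle_{L,\beta}=2^{-2^d}$ for all $\xi$. So
if $B^d$ is omitted from \eqref{cond}, no choice of $\delta$ yields \eqref{concl}
for $\epsilon\le2^{-2^d}$.

\subsection{Translation invariance}\label{sec5.2}

Let $H=-S^{-2}\sum S_r^zS_{r'}^z$, where the sum runs only over the edges that lie
inside one of the blocks $\Lambda_2+2t$. The Gibbs state is reflection positive
\cite[Theorem~2.1]{FL}. Since $S^z$ has lower symbol $S\Omega^z$ and upper symbol
$(S+1)\Omega^z$ (see~\cite{Lieb}), conditions \eqref{H1}--\eqref{H3} hold
uniformly in $S$, and \eqref{xi} holds with $H^\infty=\langle H\rangle_\Omega$ and
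$\xi=O(1/S)$.

Let $\cG_\pm$ be the event that $\pm\Omega_r^z>0$ throughout $\Lambda_B$. These
events are incompatible, with $\ell=1$. The blocks do not interact, so
$\fp_{L,\beta}(\cB)=\PP_{L,\beta}(\cB)$, which tends to zero as $\beta\to\infty$.
Hence $q\to0$ if $\beta\to\infty$ with $\beta\le c_2\sqrt S$. The proof of
Lemma~\ref{rare} with $x=0$ still gives $\mu(\cB)\le q$, so
$\mu(\cG_\pm)\to\frac12$ by symmetry. As the blocks are independent under $\mu$,
the second expectation in \eqref{concl} tends to $\frac14$.

\begin{thebibliography}{99}

\bibitem{Berezin} F.A.~Berezin, Covariant and contravariant symbols of operators,
\emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{36} (1972), 1134--1167.

\bibitem{BCS} M.~Biskup, L.~Chayes and S.~Starr, Quantum spin systems at positive
temperature, \emph{Commun. Math. Phys.} \textbf{269} (2007), 611--657;
arXiv:math-ph/0509017.

\bibitem{CT} J.M.~Combes and L.~Thomas, Asymptotic behaviour of eigenfunctions for
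multiparticle Schr\"odinger operators, \emph{Commun. Math. Phys.} \textbf{34}
(1973), 251--270.

\bibitem{Deleporte} A.~Deleporte, Fractional exponential decay in the forbidden
region for Toeplitz operators, arXiv:2001.07921.

\bibitem{Diestel} R.~Diestel, \emph{Graph Theory}, 5th ed., Graduate Texts in
Mathematics 173, Springer, 2017.

\bibitem{FILS} J.~Fr\"ohlich, R.~Israel, E.H.~Lieb and B.~Simon, Phase transitions
and reflection positivity.~I. General theory and long range lattice models,
\emph{Commun. Math. Phys.} \textbf{62} (1978), 1--34.

\bibitem{FL} J.~Fr\"ohlich and E.H.~Lieb, Phase transitions in anisotropic lattice
spin systems, \emph{Commun. Math. Phys.} \textbf{60} (1978), 233--267.

\bibitem{Kordyukov} Yu.A.~Kordyukov, Semiclassical spectral analysis of Toeplitz
operators on symplectic manifolds: the case of discrete wells, arXiv:1809.06799.

\bibitem{Lieb} E.H.~Lieb, The classical limit of quantum spin systems,
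\emph{Commun. Math. Phys.} \textbf{31} (1973), 327--340.

\bibitem{Nachtergaele} B.~Nachtergaele, Quantum spin systems after DLS1978,
arXiv:math-ph/0603017.

\bibitem{Simon} B.~Simon, The classical limit of quantum partition functions,
\emph{Commun. Math. Phys.} \textbf{71} (1980), 247--276.

\bibitem{Soderlind} G.~S\"oderlind, The logarithmic norm. History and modern
theory, \emph{BIT Numer. Math.} \textbf{46} (2006), 631--652.

\end{thebibliography}
\end{document}
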